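# AMENABLE ABSORPTION FOR SUBALGEBRAS ARISING FROM PERIODIC FLATS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ act properly and cocompactly on a symmetric space of noncompact type, a euclidean building, a product of the two, or a CAT(0) cube complex. We show that an infinite amenable subgroup $\Lambda$ generates a maximal amenable subalgebra of $VN(\Gamma)$ exactly when it is its own commensurator. In that case, a subalgebra of $VN(\Lambda)$ has no other maximal amenable extension exactly when its relative commutant lies in $VN(\Lambda)$. In particular, every singular masa which comes from a subgroup is maximal amenable. For arbitrary proper CAT(0) spaces, we obtain maximal amenability from every periodic flat which bounds no flat half-space.

## 1. Introduction

Let $\Lambda$ be an amenable subgroup of a countable group $\Gamma$, and write $\mathcal N=VN(\Lambda)$ and $\mathcal M=VN(\Gamma)$. The algebra $\mathcal N$ is *singular* if it contains every unitary of $\mathcal M$ which normalizes it. It is *maximal amenable* if no larger von Neumann subalgebra is amenable, and this implies singularity. Given a von Neumann subalgebra $\mathcal B\subseteq\mathcal N$, one may ask for the still stronger *absorption* property
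$$
\mathcal B\subseteq\mathcal Q\subseteq\mathcal M,\quad \mathcal Q\text{ amenable}\quad\Longrightarrow\quad \mathcal Q\subseteq\mathcal N. \tag{1.1}
$$
Maximal amenability is the case $\mathcal B=\mathcal N$.

Robertson, Sinclair and Smith [14, Theorems 4.9 and 5.8] obtained strongly singular masas from periodic flats of maximal dimension in symmetric spaces and euclidean buildings. They required the quotient torus to have small diameter in the first case, and to satisfy an injectivity condition on vertices in the second. Strong singularity, a metric form of singularity, was later shown to hold for all singular masas in separable $\mathrm{II}_1$ factors [16].

The generator masa of a free group factor is maximal amenable by a theorem of Popa [12]. Boutonnet and Carderi [3] found a criterion for maximal amenability in terms of invariant measures, applied it to periodic maximal flats for lattices in real semisimple groups, and asked which maximal amenable subgroups generate maximal amenable subalgebras. Jiang and Nowak [9] verified that criterion for buildings, under the hypotheses of [14]. Absorption is known for amalgamated free products [4]. It was indicated in [3] for hyperbolic groups, and Ariza Mejía, Chifan, Fernández Quero and Ioana [2] recently proved it for all diffuse $\mathcal B$ when $\Lambda$ is hyperbolically embedded. Irreducible lattices of higher rank have no infinite proper subgroups of that kind.

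We determine exactly when (1.1) holds, for groups acting properly and cocompactly on symmetric spaces, buildings, their products, and cube complexes. If $\Lambda$ is infinite, then (1.1) is equivalent to
$$
\Lambda=\operatorname{Comm}_\Gamma(\Lambda)\qquad\text{and}\qquad \mathcal B'\cap\mathcal M\subseteq\mathcal N. \tag{1.2}
$$
Here $\operatorname{Comm}_\Gamma(\Lambda)$ consists of those $g$ for which $\Lambda\cap g\Lambda g^{-1}$ has finite index in both groups. The flat associated with $\Lambda$ may have any dimension, the action need not be free, and $\Lambda$ need not be malnormal. The algebra $\mathcal B$ need not come from a subgroup. Taking $\mathcal B=\mathcal N$ answers the question of [3] for these groups.

Section 2 contains the operator algebraic lemmas. In Section 3 they are combined into a geometric criterion for absorption (Proposition 3.2). We verify it for symmetric spaces and buildings in Section 4, which leads to the main result, Theorem 4.4. The new geometric step is to project generic boundary points onto a countable convex part of the building at infinity. The method also applies to some nonuniform lattices, and Example 4.8 gives a masa in $VN(\mathrm{SL}_3(\mathbb Z))$ which satisfies (1.1) for every diffuse $\mathcal B$. Cube complexes are treated in Section 5. In Section 6 we allow any proper CAT(0) space, and prove maximal amenability when the flat bounds no flat half-space.

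Whether (1.2) implies (1.1) for all CAT(0) groups is left open.

## 2. Group von Neumann algebras

All subalgebras contain the identity. We represent $\mathcal M$ on $\ell^2(\Gamma)$, with group unitaries $\lambda_g$, basis vectors $\delta_g$ and canonical conjugation $J$. The first lemma recasts the argument of [3, Theorem A]. Nonnormal conditional expectations are used for a similar purpose in [4].

**Lemma 2.1.** *Let $\mathcal Q\subseteq\mathcal M$ be amenable, and let a subgroup $H\subseteq\Gamma$ act by homeomorphisms on a nonempty compact metrizable space $\Omega$. There is a positive operator valued Borel measure $T$ on $\Omega$, with values in $(J\mathcal QJ)'$, such that*
$$
T(\Omega)=1,\qquad \lambda_hT(E)\lambda_h^*=T(hE),\quad h\in H. \tag{2.1}
$$
*The probability measures $\mu_g(E)=\langle T(E)\delta_g,\delta_g\rangle$, $g\in\Gamma$, satisfy $\mu_{hg}=h\mu_g$. If $\mu_e\perp\mu_g$, then $\langle x\delta_e,\delta_g\rangle=0$ for all $x\in\mathcal Q$.*

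*Proof.* The commutant of an injective algebra is injective, so there is a conditional expectation $\Phi$ of $B(\ell^2(\Gamma))$ onto $(J\mathcal QJ)'$. Its range contains $\mathcal M$, so it is an $\mathcal M$-bimodule map. Choose an $H$-equivariant map $\kappa\colon\Gamma\to\Omega$, and let $\ell^\infty(\Gamma)$ act by multiplication. Then $f\mapsto\Phi(f\circ\kappa)$ is unital, positive and $H$-equivariant on $C(\Omega)$. The Riesz representation theorem gives $T$ satisfying (2.1), and $\mu_{hg}=h\mu_g$ follows.

Suppose that $\mu_e(E)=1$ and $\mu_g(E)=0$. Then $T(E)\delta_e=\delta_e$ and $T(E)\delta_g=0$. For $x\in\mathcal Q$, the vector $x\delta_e=Jx^*J\delta_e$ is also fixed by $T(E)$, and so is orthogonal to $\delta_g$. $\square$

Fix $\mathcal B\subseteq\mathcal N=VN(\Lambda)$. For a subgroup $C\subseteq\Lambda$, the commutant of the right action of $C$ on $\ell^2(\Lambda)$ carries the trace
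$$
\operatorname{Tr}(y)=\sum_{hC\in\Lambda/C}\langle y\delta_h,\delta_h\rangle. \tag{2.2}
$$
By Popa's intertwining theorem [13, Theorem 2.1], the following are equivalent.

(a) This commutant contains a nonzero positive element of finite trace which commutes with $\mathcal B$.

(b) There are projections $p\in\mathcal B$ and $q\in VN(C)$, a normal unital $*$-homomorphism $\psi\colon p\mathcal Bp\to qVN(C)q$, and a nonzero partial isometry $v\in p\mathcal Nq$ such that $xv=v\psi(x)$ for $x\in p\mathcal Bp$.

We call $C$ *large* when these hold. By (a), $\Lambda$ is large, and so is a subgroup of finite index in any large group. By (b), large subgroups are infinite if $\mathcal B$ is diffuse.

When $\mathcal Q$ is only known to contain $\mathcal B$, the measure $\mu_e$ has no evident invariance. The next lemma provides a substitute.

**Lemma 2.2.** *In Lemma 2.1, suppose that $H=\Gamma$ and $\mathcal B\subseteq\mathcal Q$. Let $C\subseteq A\subseteq\Lambda$ be subgroups with $[\Lambda:A]<\infty$. Suppose that a $C$-invariant Borel set $E$ satisfies $\mu_e(E)>0$ and $aE\cap E=\emptyset$ for $a\in A\setminus C$. Then $C$ is large.*

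*Proof.* The compression $T_0$ of $T(E)$ to $\ell^2(\Lambda)$ is nonzero, and commutes with $J\mathcal BJ$ and with the left action of $C$. Hence $JT_0J$ commutes with $\mathcal B$ and with the right action of $C$. Moreover
$$
\operatorname{Tr}(JT_0J)=\sum_{hC\in\Lambda/C}\mu_{h^{-1}}(E)=\sum_{hC\in\Lambda/C}\mu_e(hE)\le[\Lambda:A], \tag{2.3}
$$
because the sets $hE$ belonging to one coset of $A$ are disjoint. Thus (a) holds. $\square$

Write $Z(C)$ for the centralizer of $C$ in $\Gamma$.

**Lemma 2.3.** *If $\mathcal B'\cap\mathcal M\subseteq\mathcal N$ and $C$ is large, then $Z(C)\cap\Lambda$ has finite index in $Z(C)$.*

*Proof.* Take $p$ and $v$ from (b), and let $g\in Z(C)\setminus\Lambda$. Then
$$
v\lambda_gv^*\in(p\mathcal Bp)'\cap p\mathcal Mp=(\mathcal B'\cap\mathcal M)p\subseteq\mathcal N. \tag{2.4}
$$
Since $\mathbb E_{\mathcal N}(v\lambda_gv^*)=v\mathbb E_{\mathcal N}(\lambda_g)v^*=0$, the projection $r=v^*v$ satisfies $r\lambda_gr=0$. As $g$ runs through representatives of $Z(C)/(Z(C)\cap\Lambda)$, the projections $\lambda_gr\lambda_g^*$ are therefore orthogonal. There are at most $1/tr(r)$ of them. $\square$

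## 3. Groups acting on CAT(0) spaces

Let $\Gamma$ act properly by isometries on a proper CAT(0) space $X$, with visual boundary $\partial X$. We use [5] for background. Let $A\cong\mathbb Z^n$, $n\ge1$, be a subgroup acting as a lattice of translations on a flat $F$, and put $\Lambda=\operatorname{Comm}_\Gamma(A)$.

After choosing an origin $o$, we regard $F$ as a euclidean vector space, $A$ as a lattice in it, and $\partial F$ as its unit sphere. Subsets of $A$ or of $\partial F$ then have linear spans in $F$. Note that $A$ fixes $\partial F$ pointwise. Lemmas 3.1 and 3.3 use a familiar pigeonhole argument, for which see [15].

**Lemma 3.1.** *For every $g\in\Gamma$, we have $\partial F\cap g\partial F\subseteq\operatorname{span}(A\cap gAg^{-1})$.*

*Proof.* Let $\eta$ lie in the intersection. There are $a_k,a_k'\in A$ such that $a_ko$ and $ga_k'o$ stay a bounded distance from the points $k\eta\in F$. By properness, $a_k^{-1}ga_k'$ is constant along a subsequence. For $k,l$ in this subsequence,
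$$
a_ka_l^{-1}=ga_k'(a_l')^{-1}g^{-1}\in A\cap gAg^{-1}. \tag{3.1}
$$
With $l$ fixed and $k\to\infty$, the directions of these vectors tend to $\eta$. $\square$

Suppose now that $[\Lambda:A]<\infty$, and fix $\mathcal B\subseteq VN(\Lambda)$. We introduce two conditions.

**(A1)** No large subgroup of $A$ fixes a point of $\partial X\setminus\partial F$.

**(A2)** There are a nonempty compact metrizable $\Gamma$-space $\Omega$ and a $\Gamma$-equivariant map $\Sigma$ from $\Omega$ to the finite subsets of $\partial X$, with countable range and Borel fibres $\Omega_S=\Sigma^{-1}(S)$. For each finite $S\subseteq\partial F$, including $S=\emptyset$, there is an $A$-equivariant Borel map
$$
\beta_S\colon\Omega_S\to F/\operatorname{span}S. \tag{3.2}
$$

**Proposition 3.2.** *Conditions* **(A1)** *and* **(A2)** *imply (1.1).*

*Proof.* Let $\mathcal Q\supseteq\mathcal B$ be amenable, and apply Lemma 2.1 to $\Omega$ with $H=\Gamma$. Let $\mathcal S$ be the collection of sets $S$ with $\mu_e(\Omega_S)>0$. For $S\in\mathcal S$, Lemma 2.2 shows that the stabilizer of $S$ in $A$ is large. The pointwise stabilizer has finite index in it, so **(A1)** gives $S\subseteq\partial F$.

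We claim that if $S$ and $g^{-1}S$ both belong to $\mathcal S$, then $g\in\Lambda$. Put $D=A\cap gAg^{-1}$. By Lemma 3.1, $S\subseteq\operatorname{span}D$, so $\beta_S$ induces an equivariant map $\Omega_S\to F/\operatorname{span}D$. Let $C=A\cap\operatorname{span}D$. The group $A/C$ acts freely on $F/\operatorname{span}D$ as a lattice, and the inverse images of the translates of a Borel fundamental domain partition $\Omega_S$. One of these has positive measure, so $C$ is large by Lemma 2.2. Its finite index subgroup $D$ is then large too.

Since $D$ fixes $g\partial F$ pointwise, **(A1)** gives $g\partial F\subseteq\partial F$. These are round spheres of the same dimension, so they are equal. Lemma 3.1 now shows that $D$ has rank $n$, which proves the claim.

The measure $\mu_e$ is carried by $E=\bigcup_{S\in\mathcal S}\Omega_S$. For $g\notin\Lambda$, the claim gives
$$
\mu_g(E)=\sum_{S\in\mathcal S}\mu_e(\Omega_{g^{-1}S})=0. \tag{3.3}
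$$
By Lemma 2.1, the Fourier coefficients of every element of $\mathcal Q$ vanish off $\Lambda$. $\square$

For the rest of this section the action of $\Gamma$ is cocompact.

**Lemma 3.3.** *Let $[\Lambda:A]<\infty$, and let $C\subseteq A$ be a subgroup for which $Z(C)\cap\Lambda$ has finite index in $Z(C)$. Then $C$ fixes no point of $\partial X\setminus\partial F$.*

*Proof.* Let $c_1,\dots,c_m$ generate $C$, and let $\rho$ be the ray from $o$ to a fixed point. Write $\rho(k)=\gamma_kx_k$, with $\gamma_k\in\Gamma$ and $x_k$ in a fixed compact set. The elements $\gamma_k^{-1}c_i\gamma_k$ move $x_k$ a bounded distance, so along a subsequence they are independent of $k$, for every $i$. These $\gamma_k$ lie in one right coset of $Z(C)$, and hence in finitely many right cosets of $A$. The convex function $d(\rho(t),F)$ is thus bounded along a sequence tending to infinity. It vanishes at $0$, so $\rho$ lies in $F$. $\square$

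Every amenable subgroup of $\Gamma$ is finitely generated and virtually abelian, by [1] and [5, II.7.6]. By the Flat Torus Theorem [5, II.7.1], an infinite one has a finite index subgroup $A$ acting on a flat $F$ as above. The next lemma accounts for the first condition in (1.2). Commensurators of abelian subgroups are studied in greater depth in [8].

**Lemma 3.4.** *Let $\Lambda$ be any infinite amenable subgroup of $\Gamma$. If $VN(\Lambda)$ is maximal amenable, or is a singular masa, then $\Lambda=\operatorname{Comm}_\Gamma(\Lambda)$.*

*Proof.* In both cases $\mathcal N'\cap\mathcal M\subseteq\mathcal N$. Choose $A\cong\mathbb Z^n$ of finite index in $\Lambda$. Let $\Lambda_1$ be the group of elements of $\Gamma$ which centralize some finite index subgroup of $A$. It contains $A$ and is normal in $\operatorname{Comm}_\Gamma(\Lambda)$. Each of its elements has finitely many $\Lambda$-conjugates, whose sum lies in $\mathcal N'\cap\mathcal M$. Hence $\Lambda_1\subseteq\Lambda$.

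If $\mathcal N$ is a singular masa, then $\Lambda_1=\Lambda$. The commensurator therefore normalizes $\mathcal N$, and so equals $\Lambda$.

In the other case, choose a characteristic finite index subgroup $A_1$ of $\Lambda_1$ contained in $A$. The commensurator acts on the lattice $A_1$ by conjugation. It preserves translation lengths, so it acts through a finite group, and the kernel lies in $\Lambda_1$. Thus the commensurator is amenable, and it equals $\Lambda$ by maximality. $\square$

## 4. Groups acting on symmetric spaces and euclidean buildings

In this section $X$ is the product of a symmetric space of noncompact type and a locally finite euclidean building. Either factor may be reducible or absent. The group $\Gamma$ acts properly on $X$, through isometries of the first factor and isometric automorphisms of the second. Cocompactness is assumed only where stated.

We recall some facts from [11, Sections 3 and 4]. With the angular metric $\angle$, the boundary $\partial X$ is a spherical building. It is CAT(1), and $\Gamma$ acts on it by simplicial isometries. Any two simplices lie in an apartment, which is an isometric copy of the unit sphere $\mathbb S\subseteq\mathbb R^r$, triangulated by the walls of a finite reflection group $W$. The type map $\partial X\to\mathbb S/W$ is continuous for the cone topology.

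Call $\xi\in\mathbb S$ *generic* if, whenever $\sigma\subsetneq\sigma'$ are simplices of $\mathbb S$, the orthogonal projection of $\xi$ onto $\operatorname{span}\sigma'$ lies outside $\operatorname{span}\sigma$. We allow $\sigma=\emptyset$. This excludes only finitely many proper subspaces of $\mathbb R^r$. Take the orbit of one generic point under the finite group of simplicial isometries of $\mathbb S$, and let $\Omega\subseteq\partial X$ consist of the points whose types occur in this orbit. Then $\Omega$ is compact, metrizable and $\Gamma$-invariant. Working in apartments shows that the distances from points of $\Omega$ to closed simplices of $\partial X$ take only finitely many values.

Let $A$, $F$ and $\Lambda$ be as in Proposition 3.2, and assume **(A1)**. The next three lemmas establish **(A2)**.

**Lemma 4.1.** *The sphere $\partial F$ is a finite subcomplex of $\partial X$. It lies in a countable $\Gamma$-invariant subcomplex $\Delta$ which contains every geodesic of length less than $\pi$ between two of its points.*

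*Proof.* If the interior of a simplex $\sigma$ meets $\partial F$, then $A$ preserves $\sigma$. A subgroup of finite index fixes $\sigma$ pointwise, so $\sigma\subseteq\partial F$ by **(A1)**. The subcomplex $\partial F$ is finite because it is compact for $\angle$ and distinct vertices are uniformly separated.

Start with $\Gamma\partial F$. For each pair of its simplices, adjoin one apartment containing them, together with all $\Gamma$-translates of that apartment. Repeat this countably many times, and let $\Delta$ be the union. $\square$

For $\xi\in\Omega$ the distance $\angle(\xi,\Delta)$ is attained. If it is less than $\pi/2$, then the nearest point $p(\xi)$ is unique, since by CAT(1) comparison the midpoint of two nearest points would be nearer. In that case, let $\Sigma(\xi)$ be the vertex set of the simplex whose interior contains $p(\xi)$. Otherwise put $\Sigma(\xi)=\emptyset$.

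The map $\Sigma$ is equivariant and has countable range. Each function $\angle(\cdot,\eta)$ is lower semicontinuous in the cone topology [5, II.9.5], so the distance to each simplex is Borel. The simplex defining $\Sigma(\xi)$ is the smallest one in $\Delta$ at minimal distance from $\xi$. Hence the fibres of $\Sigma$ are Borel.

Let $b_\xi$ be the Busemann function of $\xi$ which vanishes at $o$. Its restriction to $F$ is convex and Lipschitz, so
$$
s_\xi(v)=\lim_{t\to\infty}\frac{b_\xi(tv)}t=-|v|\cos\angle\bigl(\xi,v/|v|\bigr),\qquad s_\xi(0)=0, \tag{4.1}
$$
defines a sublinear function on $F$. For the second equality see [10, Section 3.1]. If $\sigma$ is a simplex of $\partial F$, an apartment containing $\xi$ and $\sigma$ identifies the cone over $\sigma$ linearly with a cone in $\mathbb R^r$. On this cone $s_\xi(v)=-\langle\xi,v\rangle$.

**Lemma 4.2.** *If $\xi\in\Omega$ and $S=\Sigma(\xi)\subseteq\partial F$, then*
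$$
s_\xi(v)+s_\xi(-v)>0,\qquad v\in F\setminus\operatorname{span}S. \tag{4.2}
$$

*Proof.* Write $s=s_\xi$, and let $\sigma\subseteq\partial F$ be the simplex with vertex set $S$. Put $w=\cos\angle(\xi,p(\xi))\,p(\xi)\in F$ if $S\ne\emptyset$, and $w=0$ otherwise. Since $\partial F\subseteq\Delta$, we have
$$
s(v)\ge-|w||v|\quad(v\in F),\qquad s(w)=-|w|^2. \tag{4.3}
$$
For $t>0$, sublinearity gives
$$
ts(v)\ge s(w+tv)-s(w)\ge|w|^2-|w||w+tv|. \tag{4.4}
$$
Divide by $t$ and let $t\to0$. It follows that the sublinear function $h(v)=s(v)+\langle w,v\rangle$ is nonnegative. Also $h(w)=0$. It suffices to show that $h$ is positive off $\operatorname{span}S$.

Suppose that $h(v)=0$ with $v\notin\operatorname{span}S$. Then $h(w+tv)=0$ for all $t>0$. For small $t$, the vector $w+tv$ lies in the relative interior of the cone over a simplex $\sigma'$ of $\partial F$ which strictly contains $\sigma$. On this cone $h$ is linear and nonnegative, so it vanishes identically. In an apartment containing $\xi$ and $\sigma'$, this says that $w-\xi$ is orthogonal to $\operatorname{span}\sigma'$. The projection of $\xi$ onto $\operatorname{span}\sigma'$ is therefore $w\in\operatorname{span}\sigma$, which contradicts genericity. $\square$

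**Lemma 4.3.** *The map $\Sigma$ satisfies* **(A2)**.

*Proof.* Fix a finite set $S\subseteq\partial F$. The function $s_\xi$ is determined by its values at the vertices of $\partial F$, so only finitely many such functions occur. They partition $\Omega_S$ into $A$-invariant Borel sets, and it is enough to define $\beta_S$ on a set where $s_\xi=s$ is fixed.

The function $s$ is the support function of the compact convex set
$$
K=\{m\in F:\langle m,v\rangle\le s(v)\text{ for all }v\in F\}. \tag{4.5}
$$
Let $L$ be the subspace of vectors $v$ for which $\langle\cdot,v\rangle$ is constant on $K$, or equivalently $s(v)+s(-v)=0$. By Lemma 4.2, $L\subseteq\operatorname{span}S$. Fix $m$ in the relative interior of $K$. Then $s(v)-\langle m,v\rangle$ is zero on $L$ and positive elsewhere.

Consequently the convex function $f_\xi(x)=b_\xi(x)-\langle m,x\rangle$ is constant on cosets of $L$. On $F/L$ it has positive asymptotic slope in every direction, so it grows at least linearly. We may therefore define
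$$
\beta(\xi)=\frac{\int_{F/L}x\,e^{-f_\xi(x)}\,dx}{\int_{F/L}e^{-f_\xi(x)}\,dx}\in F/L. \tag{4.6}
$$
This is Borel, because $b_\xi(x)$ is jointly continuous. For $a\in A$, the functions $f_{a\xi}(x)$ and $f_\xi(x-a)$ differ by a constant, so $\beta(a\xi)=\beta(\xi)+a$. Composing with the quotient map onto $F/\operatorname{span}S$ gives $\beta_S$. $\square$

**Theorem 4.4.** *Let $\Gamma$ act properly and cocompactly on the product of a symmetric space of noncompact type and a locally finite euclidean building, as above. Let $\Lambda$ be an infinite amenable subgroup, and let $\mathcal B\subseteq VN(\Lambda)$ be a von Neumann subalgebra. The following are equivalent.*

(i) *Every amenable von Neumann subalgebra of $VN(\Gamma)$ which contains $\mathcal B$ lies in $VN(\Lambda)$.*

(ii) *$\Lambda=\operatorname{Comm}_\Gamma(\Lambda)$ and $\mathcal B'\cap VN(\Gamma)\subseteq VN(\Lambda)$.*

*In particular, $VN(\Lambda)$ is maximal amenable if and only if $\Lambda=\operatorname{Comm}_\Gamma(\Lambda)$.*

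*Proof.* If (i) holds, then $\mathcal N$ is maximal amenable and Lemma 3.4 applies. Any self-adjoint element of $\mathcal B'\cap\mathcal M$ generates an amenable algebra together with $\mathcal B$, so it lies in $\mathcal N$. This gives (ii).

Assume (ii). Choose $A\cong\mathbb Z^n$ of finite index in $\Lambda$, and a flat $F$ on which it acts as a lattice. Then $\Lambda=\operatorname{Comm}_\Gamma(A)$. Lemmas 2.3 and 3.3 give **(A1)**, and Lemma 4.3 gives **(A2)**. Proposition 3.2 now yields (i).

Finally, the Fourier coefficients of an element of $\mathcal N'\cap\mathcal M$ are constant on $\Lambda$-conjugacy classes. They are therefore supported on elements which centralize a finite index subgroup of $\Lambda$, and these lie in the commensurator. So when $\mathcal B=\mathcal N$, the second condition in (ii) follows from the first. $\square$

**Corollary 4.5.** *Let $\Gamma$ be as in Theorem 4.4, and let $\Gamma_0$ be an infinite abelian subgroup. The following are equivalent: $VN(\Gamma_0)$ is a singular masa; $\Gamma_0=\operatorname{Comm}_\Gamma(\Gamma_0)$; $VN(\Gamma_0)$ is maximal amenable.*

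*Proof.* Lemma 3.4 and Theorem 4.4 give the implications from left to right. An abelian maximal amenable algebra is a singular masa, since adjoining a normalizing unitary preserves amenability. $\square$

**Remark 4.6.** Suppose, as in [14, Theorems 4.9 and 5.8], that $\Gamma_0$ acts cocompactly on a maximal flat $F$. Maximal flats at finite Hausdorff distance coincide, so the commensurator of $\Gamma_0$ is the stabilizer of $F$. The diameter and injectivity hypotheses of those theorems can thus be replaced by the condition that $\Gamma_0$ be the whole stabilizer, which is also necessary. Strong singularity follows by [16].

**Corollary 4.7.** *Suppose that one of the following holds.*

(a) *$\Gamma$ is cocompact, $\Lambda$ is infinite and amenable, and $\Lambda\cap g\Lambda g^{-1}$ is finite for all $g\notin\Lambda$.*

(b) *$A$ acts as a lattice of translations on a maximal flat $F$, the direction of each nontrivial element of $A$ lies in an open chamber of $\partial X$, and $\Lambda$ is the stabilizer of $F$.*

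*Then every amenable $\mathcal Q\subseteq VN(\Gamma)$ for which $\mathcal Q\cap VN(\Lambda)$ is diffuse lies in $VN(\Lambda)$.*

*Proof.* In (a), choose $A$ and $F$ as in the proof of Theorem 4.4. In both cases $\Lambda=\operatorname{Comm}_\Gamma(A)$ and $[\Lambda:A]<\infty$. Put $\mathcal B=\mathcal Q\cap VN(\Lambda)$. By Lemma 4.3 and Proposition 3.2, we need only check **(A1)**.

Let $C\subseteq A$ be large, and hence infinite. In case (a) we have $Z(C)\subseteq\Lambda$, and Lemma 3.3 applies. In case (b), let $a\in C\setminus\{e\}$ fix $\xi\in\partial X$. The displacement of $a$ is bounded and convex along the ray from $o$ to $\xi$, and is minimal at $o$. So the ray lies in the union of the axes of $a$. These are parallel to a regular line in $F$, and therefore lie in $F$. $\square$

**Example 4.8.** *An absorbing masa in $VN(\mathrm{SL}_3(\mathbb Z))$.* Let $\mathbb K$ be the field generated by a root of $x^3-4x+1$. The discriminant is $229$, so $\mathbb K$ is totally real and has no nontrivial automorphism. The units of norm one act on the ring of integers, giving a subgroup $\Lambda\cong\mathbb Z^2$ of $\mathrm{SL}_3(\mathbb Z)$. Its totally positive elements form a group $A$ which translates a maximal flat cocompactly. Each nontrivial element of $A$ has three distinct positive eigenvalues, so its direction is regular.

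A matrix which commensurates $A$ normalizes $\mathbb K$. It then centralizes $\mathbb K$, and so belongs to $\Lambda$. By Corollary 4.7(b), the masa $VN(\Lambda)$ contains every amenable subalgebra which meets it diffusely.

**Example 4.9.** *A flat which is not maximal.* Take Mozes' torsion free quaternion lattice $\Gamma$ in a product of two trees, described in [14, Example 5.12], with primes $13$ and $5$. Its elements are integer quaternions of norm $13^r5^s$, subject to parity conditions and taken modulo rational scalars. Let $a=1+2i+2j+2k$, and let $\Lambda$ be the commensurator of $\langle a\rangle$.

The group $\Lambda$ normalizes $\mathbb Q(a)\cong\mathbb Q(\sqrt{-3})$, so a subgroup of index at most two lies in $\mathbb Q(a)^\times/\mathbb Q^\times$. Since $13$ splits in this field and $5$ is inert, that subgroup is virtually cyclic. Thus $\Lambda$ is infinite cyclic and equal to its own commensurator, which makes it malnormal. Corollary 4.7(a) applies, although every axis of $a$ lies in a flat plane.

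## 5. Groups acting on cube complexes

Now let $\Gamma$ act properly and cocompactly by cubical automorphisms on a locally finite CAT(0) cube complex $X$. We treat half-spaces as convex subcomplexes. Let $\Omega$ be the Roller compactification of $X$. A point $\omega\in\Omega$ selects one half-space for each hyperplane, in such a way that any two selected half-spaces meet. For a convex subcomplex $K$, retaining only the hyperplanes which cross $K$ gives a point $\omega_K$ of the Roller compactification of $K$.

Suppose that $K$ is a *quasiline*, meaning that it is quasi-isometric to $\mathbb R$, and that $\omega_K$ is not a vertex. For any vertex $y$ of $K$, infinitely many half-spaces of $\omega_K$ omit $y$. By local finiteness, all but finitely many of these avoid any given ball about $y$. They are connected and meet pairwise, so the sufficiently distant ones are unbounded and lie in the same end of $K$. Call these *tails*. Each tail has a single boundary point, the same for all of them, which we denote by $\eta(\omega,K)$.

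The following bound is of the same kind as the dimension bound for Hagen's simplicial boundary [6].

**Lemma 5.1.** *For fixed $\omega$, there are at most $\dim X$ distinct points $\eta(\omega,K)$.*

*Proof.* Let $R_1,\dots,R_m$ be tails with distinct boundary points, and choose vertices $y_j\in R_j$. The projection of $R_k$ to $R_j$ lies within bounded distance of $R_k$, and is crossed by every hyperplane which crosses both subcomplexes (see [7, Section 2]). For $j\ne k$ this projection must be bounded, so there are only finitely many such hyperplanes.

Infinitely many half-spaces of $\omega$ omit $y_j$ and meet $R_j$. Choose one, $\mathfrak h_j$, whose hyperplane crosses no other $R_k$ and separates no two of the vertices $y_k$. Then $\mathfrak h_j$ omits all the $y_k$, and is disjoint from $R_k$ for $k\ne j$.

For $j\ne k$, the half-spaces $\mathfrak h_j$ and $\mathfrak h_k$ meet, neither contains the other, and both omit $y_1$. Their hyperplanes therefore cross. Since $m$ pairwise crossing hyperplanes determine an $m$-cube, we have $m\le\dim X$. $\square$

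**Lemma 5.2.** *Let $A\cong\mathbb Z^n$ have finite index in its commensurator. Then $A$ acts as a lattice on a flat $F$ for which* **(A2)** *holds.*

*Proof.* No finite index subgroup of $A$ lies in a virtually abelian subgroup of higher rank. For such $A$, Wise and Woodhouse [17, Theorem 3.6] provide a convex subcomplex $Y=C_1\times\dots\times C_n$ on which $A$ acts cocompactly, where each $C_i$ is a quasiline. Choose $F$ inside $Y$.

The sphere $\partial F=\partial Y$ is the join of the pairs $\partial C_i$, so $\partial C_i=\{\pm e_i\}$ for an orthonormal basis $e_1,\dots,e_n$ of $F$. Motion in the direction $\pm e_i$ changes only the $i$th coordinate in $Y$. Hence $F$ is a product of lines $\ell_i\subseteq C_i$. If $\pi\colon Y\to F$ is the nearest point projection, the $e_i$-coordinate of $\pi(y)$ depends only on the $i$th coordinate of $y$.

Let $K_i$ be the copy of $C_i$ through a fixed vertex of $Y$, and put
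$$
\Sigma(\omega)=\{\eta(\omega,gK_i): g\in\Gamma,\ 1\le i\le n,\ \omega_{gK_i}\text{ is not a vertex}\}. \tag{5.1}
$$
By Lemma 5.1 this is a finite subset of a fixed countable set. The map $\Sigma$ is equivariant. Its fibres are Borel, since they are described by countably many conditions on half-spaces.

Given $\omega\in\Omega_S$ with $S\subseteq\partial F$, choose vertices $y_k\in Y$ converging to $\omega_Y$. If $\omega_{K_i}$ is a vertex, then the $i$th coordinate of $y_k$ is eventually that vertex, by local finiteness. If not, then $e_i\in\operatorname{span}S$. So the image of $\pi(y_k)$ in $F/\operatorname{span}S$ is eventually constant, with a value $\beta_S(\omega)$ independent of the sequence. This description shows that $\beta_S$ is Borel. It is $A$-equivariant because $\pi$ is. $\square$

**Theorem 5.3.** *Theorem 4.4 and Corollaries 4.5 and 4.7(a) hold for every group acting properly and cocompactly on a locally finite CAT(0) cube complex.*

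*Proof.* Their proofs use the special nature of $X$ only to obtain **(A2)**. Lemma 5.2 now supplies this in place of Lemma 4.3. $\square$

This includes right-angled Artin and Coxeter groups, with amenable subgroups of any rank.

## 6. Flats which bound no half-space

We return to an arbitrary proper CAT(0) space $X$. The union of the flats parallel to a flat $F$ is a closed convex set $P(F)$, which splits as $Y\times F$. Since $Y$ is proper, it is bounded exactly when $F$ does not bound a flat half-space $F\times[0,\infty)$.

Maximal flats in symmetric spaces and buildings bound no half-space. Nor does a flat of largest dimension in a cocompact space, since a limit of translates of the half-space would be a larger flat. The averaging of Busemann functions in the next proof follows an idea of [1].

**Lemma 6.1.** *Let $F$ be a flat of positive dimension which bounds no flat half-space. Let a countable group $A$ of isometries of $X$ act on $F$ cocompactly by translations. Then every $A$-invariant probability measure $\mu$ on $X\cup\partial X$ is carried by $\partial F$.*

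*Proof.* Projection to $F$ sends $\mu|_X$ to a finite measure invariant under a nonzero translation. Hence $\mu(X)=0$.

Fix $a\in A$ and $x\in F$, and put $u(\xi)=b_\xi(ax)-b_\xi(x)$. Then
$$
u(\xi)-u(a\xi)=b_\xi(ax)-2b_\xi(x)+b_\xi(a^{-1}x) \tag{6.1}
$$
is nonnegative by convexity, and has integral zero. For almost every $\xi$, it thus vanishes for all $a$ and for a dense set of $x$. For such $\xi$, the Lipschitz function $b_\xi$ is affine along all lines in a spanning set of directions, so it is affine on $F$.

Let $\phi_t$ move each point a distance $t$ along its ray to $\xi$. Take distinct $x,y\in F$, and let $c$ be the slope of $b_\xi$ from $x$ to $y$. We have $b_\xi(z)-b_\xi(x)\le d(z,\phi_1(x))-1$ for all $z$, and likewise at $y$. The first variation formula gives
$$
c\le-\cos\angle_x(y,\xi),\qquad -c\le-\cos\angle_y(x,\xi). \tag{6.2}
$$
The two angles therefore have sum at least $\pi$. By [5, II.9.3], the rays from $x$ and $y$ bound a flat half-strip, possibly degenerate, so $d(\phi_t(x),\phi_t(y))=d(x,y)$. Thus every $\phi_t(F)$ is a flat parallel to $F$. The rays from $F$ to $\xi$ stay in $P(F)$, which lies within bounded distance of $F$, and so $\xi\in\partial F$. $\square$

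**Theorem 6.2.** *Let a countable group $\Gamma$ act properly by isometries on a proper CAT(0) space. Let a subgroup $A\cong\mathbb Z^n$, $n\ge1$, act as a lattice of translations on a flat $F$ which bounds no flat half-space, and put $\Lambda=\operatorname{Comm}_\Gamma(A)$. Then $[\Lambda:A]<\infty$, and every amenable subalgebra of $VN(\Gamma)$ containing $VN(A)$ lies in $VN(\Lambda)$. In particular, $VN(\Lambda)$ is maximal amenable.*

*Proof.* The group $\Lambda$ acts properly on $P(F)$, where $A$ is already cocompact. This gives the finiteness of the index.

Let $\mathcal Q\supseteq VN(A)$ be amenable and let $g\notin\Lambda$. The group $D=A\cap gAg^{-1}$ has rank $d<n$, and is central in $H=\langle A,gAg^{-1}\rangle$. By [5, II.7.1], the set where all elements of $D$ have minimal displacement splits as $X'\times\mathbb R^d$, and $H$ preserves the splitting. When $D$ is trivial, $X'=X$. Both $F$ and $gF$ are convex $D$-invariant subsets of this set, so
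$$
F=F_1\times\mathbb R^d,\qquad gF=F_2\times\mathbb R^d, \tag{6.3}
$$
where $F_1$ and $F_2$ are flats of dimension $n-d$ which bound no flat half-space in $X'$. Their boundaries are disjoint. Indeed, a common point would be a direction in $\partial F\cap g\partial F$ orthogonal to $\operatorname{span}D$, contrary to Lemma 3.1.

Apply Lemma 2.1 to the action of $H$ on $X'\cup\partial X'$. Since $T$ commutes with right translation by $A$, we have $\mu_{\gamma a}=\mu_\gamma$ for $\gamma\in\Gamma$ and $a\in A$. It follows that $\mu_e$ is invariant under $A$, and that $\mu_g$ is invariant under $gAg^{-1}$. By Lemma 6.1 these measures are carried by $\partial F_1$ and $\partial F_2$ respectively, so they are mutually singular. Every element of $\mathcal Q$ therefore has zero Fourier coefficient at $g$. $\square$
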